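\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{escapelem}[thm]{Escape Lemma}
\newtheorem{progresslem}[thm]{Progress Lemma}
\newtheorem{growthlem}[thm]{Growth Lemma}
\newtheorem{pinlem}[thm]{Pinning Lemma}
\newtheorem{barrierthm}[thm]{Barrier Theorem}
\newtheorem{crosslem}[thm]{Crossing Lemma}
\newtheorem{collapsethm}[thm]{Collapse Theorem}
\newtheorem{sweeplem}[thm]{Sweep Lemma}
\newtheorem{ladderlem}[thm]{Ladder Lemma}
\newtheorem{pathlem}[thm]{True Path Lemma}
\newtheorem{lamplem}[thm]{Lamp Lemma}
\newtheorem{simthm}[thm]{Simulation Theorem}
\newtheorem{twothm}[thm]{Two-Cell Count-Through Theorem}
\newtheorem{exactthm}[thm]{Exact Complexity Theorem}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\cat}{{}^\frown}

\title{Infinite Time Turing Machines\\ with Few Blinking Cells}
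\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.} A cell of an infinite time Turing machine blinks at a
limit stage if its value has failed to converge. We sharpen the theorem of
Hamkins and Lewis that every $\Pi^1_1$ set is decidable: two blinking cells
at each limit suffice, and one does not. More generally, we determine the
exact power of $k$ blinking cells for every $k$. One, two and three cells
reach the first admissible, recursively inaccessible and recursively Mahlo
ordinals, and each further cell adds one degree of Mahloness. Whatever can
be computed with finitely many blinking cells at each limit can be computed
with a fixed number of them.
\end{quote}

\noindent An infinite time Turing machine must take a position on Thomson's
lamp. If the value in a cell has settled down before a limit stage, there is
only one reasonable value to give it at that stage. If it has not, the cell
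receives the value $1$ by decree. Let us say in the second case that the cell
{\it blinks} at the stage in question. The basic theorem of Hamkins and Lewis
on the power of these machines is that every $\Pi^1_1$ set is decidable,
while every semi-decidable set is $\Delta^1_2$ \cite[2.2--2.5]{HL}. Their
count-through algorithm keeps reusing its scratch tape, and infinitely many
cells may blink at once. How much of this is necessary?

Call a computation {\it $k$-blinking} if at most $k$ cells blink at each of
its limit stages, and {\it finitely blinking} if only finitely many do.
Different cells may blink at different stages. A program is $k$-blinking if
all of its computations are. For an input $x$, let
$$\theta^x_k=\begin{cases}
\omega^2 & k=0,\\
\omega_1^x,\text{ the least $x$-admissible ordinal above }\omega & k=1,\\
\text{the least $x$-recursively inaccessible ordinal} & k=2,\\
\text{the least $x$-recursively $(k-2)$-Mahlo ordinal} & k\geq3.
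\end{cases}$$
The definitions are recalled in section 1.

\medskip
\noindent{\bf Main Theorem.} {\it
\begin{enumerate}
\item A halting $k$-blinking computation on input $x$ halts before stage
$\theta^x_k$.
\item For every $k$ and every program $p$ there is a $k$-blinking program
which halts on input $x$ exactly when $p$ halts on $x$ before stage
$\theta^x_k$, and which then gives the same output.
\item A halting, finitely blinking computation on input $x$, by a program
with $N$ states, halts before stage $\theta^x_{N+2}$.
\end{enumerate}}

It follows that every $\Pi^1_1$ set is decidable by a $2$-blinking program,
and that the $1$-blinking programs decide only the hyperarithmetic sets. For
each $k\geq1$ the upper bound $\Delta^1_2$ is replaced by an exact
description, and by the third clause these descriptions cover every program
that appeals to the $\limsup$ rule for only finitely many cells at a time.

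The two ends of this scale have been studied before. Welch \cite{We00}
determined the power of the unrestricted machines, in terms of the least
$\Sigma_2$-extendible level of $L[x]$. Machines in which no cell may blink
are the weak machines of Bianchetti \cite{Bi}, and we claim no novelty for the
case $k=0$. The closest earlier refinement of the count-through theorem
restricts a different resource. Koepke and Miller \cite{KM} decided the
$\Pi^1_1$ sets with register machines, and Carl \cite{Ca}, working with
L\"owe's notion of space \cite{Lo}, deduced that they are decidable with
recursive snapshots. That simulation puts no bound on the number of blinking
cells. As far as we know, no finite number was known to suffice.

We have borrowed several ideas. The germ of our Escape Lemma is the proof in
\cite[section 8]{HL} that admissible ordinals are not clockable. Reflection
has been used to bound the halting times of other transfinite machines by
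Welch \cite{We20} and by Carl and Galeotti \cite{CG}. Having a machine build
the constructible hierarchy as it runs goes back to \cite{HL} and to the
theory machine of Friedman and Welch \cite{FW}. Section 3 is a transfinite
relative of the method of crossing sequences \cite{He}, and section 5 uses
the true path and the movable markers of priority arguments \cite{So}.

After fixing terminology in section 1, we prove the first clause of the Main
Theorem in section 2 and the third in section 3. The second occupies sections
4 and 5. In section 6 we read off the consequences for decidable sets.

\section{Machines and Mahlo Ordinals}

We use exactly the machines of \cite{HL}. There are three tapes of binary
cells, and cells on all three count when they blink. A single head sees one
{\it column} of three cells at a time. At a limit stage the head is on the
first column, the machine is in the limit state, and every cell holds the
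$\limsup$ of its earlier values. Thus a cell blinks at $\lambda$ just when it
is changed at unboundedly many steps below $\lambda$, and it then holds $1$
at $\lambda$. A limit of limit ordinals is called {\it compound}. We shall
need the looping criterion from \cite[section 1]{HL}: if two limit stages have
the same snapshot, and the cells which are $0$ in it remain $0$ between the
two stages, then the computation never halts.

Fix the input $x$. By an {\it admissible} ordinal we mean a $\kappa>\omega$
for which $L_\kappa[x]$ is admissible \cite{Ba}. A {\it club} in such a
$\kappa$ is a closed unbounded subset which is $\Delta_1$ over
$L_\kappa[x]$, parameters being allowed. A set is {\it stationary} if it
meets every club. By $\Sigma_1$-collection, the limit points of an unbounded
$\Delta_1$ set form a club, and so does the intersection of a uniformly
$\Delta_1$ sequence of at most $\omega$ many clubs. In particular, if $T$ is
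stationary and $\Delta_1$, then so is
$$T'=\{\mu\in T\mid \mu\text{ is a limit point of }T\}.$$
Any computation on input $x$, restricted to $\kappa$, is $\Delta_1$ over
$L_\kappa[x]$. So, therefore, are all the sets of stages that we shall form
from it.

Let $R_0$ be the class of limit ordinals, and let $R_{j+1}$ be the class of
admissible ordinals in which $R_j$ is stationary. These classes decrease.
The members of $R_1$ are the admissible ordinals, those of $R_1'$ are the
{\it recursively inaccessible} ordinals, and those of $R_{n+1}$ are the
{\it recursively $n$-Mahlo} ordinals, all relative to $x$ (see \cite{RA}).
Hence
$$\theta_1^x=\min R_1,\qquad \theta_2^x=\min R_1',\qquad
\theta_k^x=\min R_{k-1}\quad(k\geq3).$$

\section{How Long the Machines Can Run}

Throughout this section and the next we fix a {\it halting} computation on
input $x$, and consider only stages which it reaches. Let $B_\lambda$ be the
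set of cells that blink at the limit stage $\lambda$.

Suppose that $B_\lambda$ is finite. There is a first step, from stage
$\lambda$ on, at which the machine either halts or changes a cell outside
$B_\lambda$. Let $\lambda^*\geq\lambda$ be the last limit stage up to that
step. The values of the cells of $B_\lambda$ at stage $\lambda^*$ form the
{\it escape pattern} of $\lambda$. All other cells have the same values at
$\lambda^*$ as at $\lambda$.

\begin{escapelem}
The escape pattern of $\lambda$ appears on $B_\lambda$ at only boundedly many
limit stages below $\lambda$. In particular, $B_\lambda\neq\emptyset$ if
$\lambda$ is compound.
\end{escapelem}

\pf The finitely many steps from $\lambda^*$ through the escape involve only
finitely many cells. Those outside $B_\lambda$ are constant on some interval
$(\beta,\lambda)$. If the escape pattern appeared at a limit stage in this
interval, the machine would perform the same steps there. It would then halt
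before $\lambda$, or change one of these constant cells.\done

\begin{progresslem}
Suppose that $B_\lambda$ is finite, and that $B_\lambda\subseteq B_\mu$ for
unboundedly many limits $\mu<\lambda$. Then $\nu^*<\lambda$ for every limit
$\nu<\lambda$ with $B_\nu$ finite.
\end{progresslem}

\pf Otherwise only finitely many cells change between $\nu$ and $\lambda$.
On some interval $(\beta,\lambda)$, therefore, only the cells of $B_\lambda$
change. Take $\mu$ in this interval with $B_\lambda\subseteq B_\mu$. The cells
of $B_\lambda$ hold $1$ at both $\mu$ and $\lambda$, and the others are
constant. By the looping criterion the computation does not halt.\done

If $\kappa$ is admissible and $B_\kappa$ is finite, then
$B_\kappa\subseteq B_\mu$ for a club of $\mu<\kappa$, so the Progress Lemma
applies to $\kappa$. In fact the inclusion must often be proper.

\begin{growthlem}
Suppose that $\kappa$ is admissible, $B_\kappa$ is finite, and
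$T\subseteq\kappa$ is stationary and $\Delta_1$. Then
$B_\mu\supsetneq B_\kappa$ for some limit $\mu\in T$.
\end{growthlem}

\pf Let $F=B_\kappa$. If the lemma fails, then after intersecting $T$ with a
club we have $B_\mu=F$ for all $\mu\in T$. For $\mu\in T$, let $P(\mu)$ be
the set of patterns which appear on $F$ at unboundedly many limit stages
below $\mu$.

Let $\lambda\in T'$. Since there are finitely many patterns, there is a
$\beta<\lambda$ such that every pattern appearing at a limit stage in
$(\beta,\lambda)$ belongs to $P(\lambda)$. If $\mu\in T\cap(\beta,\lambda)$,
then $P(\mu)\subseteq P(\lambda)$. The escape pattern of $\mu$ belongs to
$P(\lambda)$, because $\mu^*<\lambda$ by the Progress Lemma. By the Escape
Lemma it does not belong to $P(\mu)$. So $|P(\mu)|<|P(\lambda)|$.

Now put $T_0=T$ and $T_{n+1}=T_n'$. Each $T_n$ is stationary, and by
induction $|P(\lambda)|\geq n$ for $\lambda\in T_n$. This is impossible when
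$n>2^{|F|}$.\done

If the computation is $k$-blinking, the Growth Lemma and induction on $j$
give $|B_\kappa|\leq k-j$ for $\kappa\in R_j$. Together with the Escape
Lemma, this shows that
\begin{equation}\label{count}
1\leq|B_\kappa|\leq k-j\qquad\text{for $\kappa\in R_j$ and $j\geq1$.}
\end{equation}
So the computation halts before $\min R_k$. For $k\geq2$ we can do better,
by using the fact that a cell has only two values.

\begin{pinlem}
Suppose that $\kappa$ is admissible and $B_\kappa=E\cup\{c\}$, where $E$ is
finite and $c\notin E$. Suppose also that, for some $\beta<\kappa$, the cells
of $E$ hold $1$ at all limit stages in $(\beta,\kappa^*]$. Then $c$ holds $0$
at $\kappa^*$. Moreover, $c$ holds $1$ at every sufficiently large limit
below $\kappa$, and blinks at every sufficiently large compound limit below
$\kappa$.
\end{pinlem}

\pf The pattern consisting entirely of $1$s appears on $B_\kappa$ at a club
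of stages, so it is not the escape pattern. The escape pattern must
therefore be $1$ on $E$ and $0$ on $c$. By the Escape Lemma, every
sufficiently large limit below $\kappa$ shows only $1$s on $B_\kappa$.

Since $c$ holds $1$ at $\kappa$ and $0$ at $\kappa^*$, it is changed in
between. The first such change comes finitely many steps after a limit
$\nu\in[\kappa,\kappa^*)$, and the snapshot at $\nu$ is the same as that at
$\kappa$. These steps involve finitely many cells, so they are also performed
after every sufficiently large limit below $\kappa$. This gives the last
assertion.\done

\begin{barrierthm}
A halting $k$-blinking computation on input $x$ halts before stage
$\theta_k^x$.
\end{barrierthm}

\pf For $k=0$ this is the Escape Lemma, and for $k=1$ it is (\ref{count}).
Let $k\geq2$, and suppose that the computation reaches $\kappa=\theta^x_k$.
Since $\kappa\in R_{k-1}$, we have $B_\kappa=\{c\}$ for some cell $c$. By the
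Pinning Lemma with $E=\emptyset$, there is a $\beta<\kappa$ such that $c$
holds $1$ at every limit in $(\beta,\kappa)$ and blinks at every compound one.

If $k=2$, choose an admissible $\mu\in(\beta,\kappa)$. Then $B_\mu=\{c\}$ by
(\ref{count}). So $c$ holds $0$ at $\mu^*$, by the Pinning Lemma, and
$\mu^*<\kappa$, by the Progress Lemma. This contradicts the choice of
$\beta$.

If $k\geq3$, use the Growth Lemma to find $\mu\in R_{k-2}'\cap(\beta,\kappa)$
with $B_\mu\supsetneq\{c\}$. Then $\mu$ is admissible, and $B_\mu=\{c,d\}$
for some $d$ by (\ref{count}). As $\mu^*<\kappa$, the Pinning Lemma applies
to $\mu$ with $E=\{c\}$. So there is a $\gamma\in(\beta,\mu)$ such that $d$
holds $1$ at every limit in $(\gamma,\mu)$ and blinks at every compound one.
Choose $\nu\in R_{k-2}\cap(\gamma,\mu)$. Both $c$ and $d$ blink at $\nu$, so
$B_\nu=\{c,d\}$ by (\ref{count}). Now $\nu^*<\mu$, and the Pinning Lemma,
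applied to $\nu$ with $E=\{c\}$, says that $d$ holds $0$ at $\nu^*$. This
contradicts the choice of $\gamma$.\done

\section{Finitely Many Blinking Cells}

One might expect a single program to climb through all the ordinals
$\theta^x_k$ by letting more and more cells blink. It cannot. The head must
find its way to the blinking cells across long stretches of tape which it may
not disturb, and it has only its finitely many states to steer by.

A {\it word} is the content of a finite nonempty interval of columns. If $i$
is a column of the word $w$, let $Q(w,i)$ be the set of states $q$ such that
the machine, placed on column $i$ in state $q$, changes a cell of $w$ after
finitely many steps without having left $w$. The {\it depth} of $w$ is the
largest of the numbers $|Q(w,i)|$. It is at most the number of states.

\begin{crosslem}
Suppose that at some limit stage an interval $J$, not containing the first
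column, carries the word $w=w_1zw_2$, where $w_1$ and $w_2$ have depth at
least $n$. If the next change made in $J$ is made in $z$, then $w$ has depth
at least $n+1$.
\end{crosslem}

\pf The head is outside $J$ at every limit stage, so there is a last time at
which it enters $J$ before making this change. From then on it stays in $J$
and crosses all of $w_1$ or all of $w_2$, say $w_1$. Choose $i$ with
$|Q(w_1,i)|\geq n$, and let $q$ be a state in which the head visits $i$ on
this trip. Then $q\in Q(w,i)$, but $q\notin Q(w_1,i)$. Since
$Q(w_1,i)\subseteq Q(w,i)$, we are done.\done

\begin{collapsethm}
A halting, finitely blinking computation on input $x$, by a program with $N$
states, halts before stage $\theta^x_{N+2}$.
\end{collapsethm}

\pf We show by induction on $n$ that at every stage $\kappa\in R_n$ there
are words of depth at least $n$ arbitrarily far to the right. It follows that
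the computation does not reach $\min R_{N+1}=\theta^x_{N+2}$.

The case $n=0$ is trivial. Let $\kappa\in R_{n+1}$, and suppose that at stage
$\kappa$ every word to the right of column $m$ has depth at most $n$. We may
assume that no cell of $B_\kappa$ is to the right of $m$. Every interval $J$
to the right of $m$ is then eventually constant below $\kappa$, so there are
unboundedly many limit stages below $\kappa$ at which it carries a word of
depth at most $n$. Let $C$ be the club of those $\mu<\kappa$ such that, for
every such $J$, these stages are unbounded in $\mu$.

Since $\kappa\in R_n$, some interval $I_1$ to the right of $m$ carries a word
of depth at least $n$ at stage $\kappa$. Choose $\beta<\kappa$ such that,
between $\beta$ and $\kappa$, the only cells which change in or to the left of
$I_1$ are those of $B_\kappa$. By the Growth Lemma there is a
$\mu\in C\cap R_n$ above $\beta$ with $B_\mu\supsetneq B_\kappa$. The new
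cells lie to the right of $I_1$. As $B_\mu$ is finite, the induction
hypothesis provides an interval $I_2$, to the right of $B_\mu$, which carries
a word of depth at least $n$ at stage $\mu$.

Let $J$ run from the beginning of $I_1$ to the end of $I_2$. On a final
segment of $\mu$ the intervals $I_1$ and $I_2$ are constant, while some cell
between them changes unboundedly often. By the Crossing Lemma, $J$ carries a
word of depth at least $n+1$ at every limit stage in this final segment. This
contradicts $\mu\in C$.\done

\section{Computing with Convergent Cells}

We turn to the second clause of the Main Theorem. Fix $k$ and a program $p$.
In this section we describe a simulation of $p$ in which each cell changes
only finitely often. Left to itself it stalls at the first compound limit.
The blinking cells, to be added in the next section, will serve only to get
it started again.

Divide the scratch tape into {\it squares} $0,1,2,\dots$, blocks of a fixed
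finite length. The head keeps track in its state of where it is within a
square. Each square has a {\it data} cell, a cell called its {\it lamp}, some
{\it work} cells, and a few more cells which we shall use for marks. The input
and output cells in the same columns are counted with the square. Square $0$
bears a permanent mark of its own.

\begin{sweeplem}
Suppose that the head is at square $s$ and all work cells are blank. Suppose
that a fixed ordinary Turing procedure, whose oracle is the present content
of the squares from $s$ on, issues commands to rewrite non-work cells of these
squares, finitely many commands for each square. Then the machine can obey
them all by the next limit stage. In doing so it changes nothing to the left
of $s$, changes each cell only finitely often, and leaves the work cells
blank.
\end{sweeplem}

\pf Keep the whole calculation in a finite packet of work cells, which can be
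shifted along the tape and which records its own distance from $s$. In the
$t^{\rm th}$ cycle the left end of the packet is at square $s+t$. It adds the
content of this square to its copy of the oracle, and runs the procedure for
$t$ steps, or as far as that copy allows. It then obeys, in order, the
outstanding commands for squares up to $s+t$. For each it travels left until
its left end is on the square concerned, and returns. Finally it moves one
square to the right.

Square $m$ is disturbed only in cycles with $s+t\leq m$, and in cycles that
obey a command for a square at most $m$. There are finitely many of these.\done

We may also allow the procedure finitely many {\it errands}. In an errand the
packet travels back to $s$, and the bare head goes on to the left until it
meets a square with a prescribed mark. It alters that square and returns to
the packet. Nothing is written on the squares that it passes.

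Fix a computable injection $(s,i,j)\mapsto\langle s,i,j\rangle$ with
$\langle s,i,j\rangle>s$, and say that these squares {\it belong to} $s$. We
say that {\it row $s$ holds} the real $y$ if the data cell of
$\langle s,i,j\rangle$ holds $y(i)$ for all $i$ and $j$. In its first $\omega$
steps the machine sweeps from square $0$, putting $x$ in row $0$, marking the
squares numbered $n^2$, and lighting the lamp of $\langle0,0,0\rangle$. The
gaps between these marks allow any later sweep to calculate the number of its
starting square. Since each bit of a row is repeated infinitely often, the
sweep can then read every row, wherever it starts.

At a limit stage the head moves right, without writing, to the first lit
lamp. Its square $s$ is the {\it anchor} of the next {\it phase}. The phase is
a sweep from $s$ which puts out this lamp, fills row $s$, and appoints
$\langle s,0,0\rangle$ as the next anchor by lighting its lamp. Later we shall
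let a phase appoint other squares belonging to $s$ to duties through which
they may become anchors. But a square will be appointed only by the phase of
the square to which it belongs, and it will lose its appointment on serving
as an anchor. By induction, no square is an anchor twice. As a square lies to
the right of only finitely many others, we conclude:
\begin{equation}\label{finite}
\parbox{0.8\textwidth}{Apart from errands, all the phases together change
each cell only finitely often.}
\end{equation}

A phase can fill its row with the Turing jump of the sequence of all rows, as
they stand when it begins, because this takes at most one command for each
data cell. So a fixed finite number of phases can perform any given
arithmetic operation. We group the phases into {\it rounds} of a fixed
length, using marks on the anchors to count off the phases. The last phase of
round $\alpha$ fills its row with the {\it record} of that round. A record is
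labelled as such and lists the rows of all earlier records. Thus it may be
any prescribed arithmetic function of $x$, the well-ordered sequence of
earlier records, and the anchors of the present round. The last phase can act
on it while writing it.

The record of round $\alpha$ includes its anchors and the snapshots of $p$ on
input $x$ at the stages $\omega\cdot\alpha+n$, for $n<\omega$. If one of these
is a halting snapshot, an errand marks square $0$. One more sweep from there
then copies the output of $p$ to the output tape, and the machine halts at the
next limit.

The record also includes the structure $(S_\alpha,\in)$, where $S_\alpha$ is
the $\alpha^{\rm th}$ level of Jensen's auxiliary hierarchy, begun from
$S_0=(\omega+1)\cup\{x\}$. We use the following standard facts \cite{Je,SZ}.
\begin{itemize}
\item The $S_\alpha$ form a continuous increasing chain of transitive sets.
The set $S_{\alpha+1}$ is obtained from $S_\alpha\cup\{S_\alpha\}$ by one
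application of a fixed finite list of rudimentary functions.
\item For a limit $\lambda$, the set $S_\lambda$ satisfies
$\Delta_0$-collection if and only if $\lambda$ is admissible, and then
$S_\lambda=L_\lambda[x]$.
\item There is a single $\Delta_0$ formula $\delta$ such that, in every limit
level containing $c$, each $\Sigma_1$ formula $\varphi(u,c)$ is equivalent to
$\exists y\,\delta(u,y,b)$, where $b$ is the pair $(\varphi,c)$.
\end{itemize}
Membership and equality between values of rudimentary functions are
$\Delta_0$ relations of the arguments, so passing to the next level is an
arithmetic operation on codes. We give each set, when it first appears, a
permanent integer {\it name}, chosen from the numbers belonging to the first
anchor of that round.

\section{Getting Past the Limits}

At a limit of rounds every lamp that was lit for an anchor has been put out,
and the machine has nowhere to start. We need to have been flashing a
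suitable lamp unboundedly often beforehand, and so we must guess in advance
how the limit will be approached. The next three lemmas concern any limit
$\lambda$ such that all rounds below $\lambda$ have been carried out.

List as $E_0,E_1,\dots$ the following sets of rounds, indexing them in a
computable way by the integers mentioned. A set is empty if these integers
never come into use in the way described.
\begin{enumerate}
\item[(a)] For the first anchor of any round $\alpha$, the interval
$[\alpha,\alpha+\omega)$.
\item[(b)] For the names of sets $a$ and $b$, the set of those $\alpha_n$
($n<\omega$) which exist. Here $\alpha_n$ is the least $\alpha$ such that
$a,b\in S_\alpha$ and every $u\in a$ with name less than $n$ has a
$y\in S_\alpha$ with $\delta(u,y,b)$.
\item[(c)] For the name of a set $b$, the set of limits $\alpha$ such that
$b\in S_\alpha$ and $S_\alpha\models\forall u\,\exists y\,\delta(u,y,b)$.
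\end{enumerate}
Whether $\alpha\in E_e$ is arithmetic, uniformly in $e$, in the information
available in round $\alpha$.

\begin{ladderlem}
If $j\geq1$ and $\lambda\notin R_j$, then some $E_e$ is unbounded in $\lambda$
and has no limit point in $R_{j-1}\cap\lambda$.
\end{ladderlem}

\pf If $\lambda=\alpha+\omega$, use (a). If $\lambda$ is compound but not
admissible, then $\Delta_0$-collection fails in $S_\lambda$. So there are
$a,b\in S_\lambda$ such that every $u\in a$ has a witness to
$\exists y\,\delta(u,y,b)$ in $S_\lambda$, while no lower limit level has
witnesses for all of them. The corresponding set (b) is cofinal in $\lambda$
and has order type $\omega$.

If $\lambda$ is admissible, then $j\geq2$, and some club $C\subseteq\lambda$
misses $R_{j-1}$. Choose $b$ so that $\forall u\,\exists y\,\delta(u,y,b)$
asserts, by way of a $\Sigma_1$ definition of $C$, that $C$ is unbounded. By
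$\Sigma_1$-collection the set (c) is unbounded in $\lambda$. If
$\mu<\lambda$ is an admissible limit point of it, then this $\Pi_2$ assertion
holds in $S_\mu=L_\mu[x]$. So $\mu\in C$, and $\mu\notin R_{j-1}$.\done

Assume now that $k\geq1$. Let $d=1$ if $k\leq2$, and $d=k-1$ otherwise. A
{\it node} is a sequence of at most $d$ natural numbers. In round $\alpha$ we
shall choose a node $\tau_\alpha$ of length $d$, and we say that its initial
segments are {\it visited} in that round. The {\it true path} $\pi_\lambda$
at a limit $\lambda$ is found by starting from the empty node and passing
repeatedly to the least child that is visited unboundedly often below
$\lambda$, until there is no such child. If $\pi_\lambda$ is nonempty, then
the node $\pi_\lambda$ is {\it retired} from round $\lambda$ on.

A node $\sigma\cat e$ is {\it due} in round $\alpha$ if it is not retired,
and there is a $\beta\leq\alpha$ in $E_e$ such that $\sigma\cat e$ was not
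visited during $[\beta,\alpha)$. We obtain $\tau_\alpha$ by starting from the
empty node and passing $d$ times to the least child that is due. There always
is one, thanks to the set (a) for round $\alpha$. All of this is arithmetic,
and is entered in the record.

\begin{pathlem}
If $\lambda\notin R_d$, then $\pi_\lambda$ is nonempty.
\end{pathlem}

\pf We prove the following, for all $\lambda$, by induction on $j=1,\dots,d$:
if $\lambda\notin R_j$, and $\sigma$ has length $d-j$ and is visited
unboundedly often below $\lambda$, then so is one of its children. The lemma
is the case $j=d$.

Take $e$ from the Ladder Lemma. Suppose that $\sigma\cat e=\pi_\mu$ for some
$\mu<\lambda$. Each new visit to this node requires a new element of $E_e$.
So $\mu$ is a limit point of $E_e$, and $\mu\notin R_{j-1}$. This is absurd
if $j=1$. If $j>1$, the induction hypothesis gives a child of $\sigma\cat e$
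that is visited unboundedly often below $\mu$, contrary to the definition of
$\pi_\mu$.

So $\sigma\cat e$ is not retired before $\lambda$. For each
$\beta\in E_e\cap\lambda$ it is therefore due at the first visit to $\sigma$
from $\beta$ on, and some $\sigma\cat e'$ with $e'\leq e$ is visited then. One
of these finitely many children is visited unboundedly often.\done

It remains to display the true path on the tape. Say that one node lies to
the {\it right} of another, and the other to its {\it left}, if they differ at
some place where both are defined, and the first has the larger entry at the
first such place. Certain squares will be appointed as {\it posts} of nonempty
nodes. A post bears a mark showing that it is a post, and a mark showing the
length of its node. We {\it dismiss} it by erasing these marks. The records
keep track of which square is the post of which node. The last phase of round
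$\alpha$ does the following.
\begin{enumerate}
\item[(i)] It dismisses the posts of all nodes to the right of $\tau_\alpha$.
\item[(ii)] It appoints posts for those nonempty initial segments of
$\tau_\alpha$ which have none. These are new squares belonging to its anchor,
placed in order of length to the right of all remaining posts.
\item[(iii)] It turns on and then off the lamp at the post of each nonempty
initial segment of $\tau_\alpha$.
\end{enumerate}
We shall arrange that, when $\pi_\lambda$ is nonempty, round $\lambda$ begins
with the post of $\pi_\lambda$ as its anchor. Its first phase then dismisses
that post and all posts to the right of it. When $\pi_\lambda$ is empty, round
$\lambda$ will take place only if $k=2$, and its first phase will dismiss no
posts.

\begin{lamplem}
These instructions can be carried out by sweeps and errands. The posts lie on
the tape in the lexicographic order of their nodes, with each node preceding
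its extensions. At the limit of the rounds below $\lambda$, the lit lamps are
exactly those at the posts of the nonempty initial segments of $\pi_\lambda$,
and no other lamp blinks.
\end{lamplem}

\pf We argue by induction on the rounds. We maintain also that the nodes with
posts are closed under nonempty initial segments, and are finite in number
once (i) has been performed.

Consider first a limit $\lambda$. A square is appointed at most once and
dismissed at most once, so it is a post at the limit just when it has been one
from some round on. The ordering and the closure property therefore persist.
From some round on, no node to the left of $\pi_\lambda$ is visited.
Furthermore, no initial segment of $\pi_\lambda$ is retired before $\lambda$,
since a retired node is never visited again. So each nonempty initial segment
of $\pi_\lambda$ eventually keeps one post, whose lamp is flashed unboundedly
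often.

Every post of a node to the right of $\pi_\lambda$ is dismissed before
$\lambda$. Every node which properly extends $\pi_\lambda$ or lies to its left
is visited only boundedly often. This proves the assertion about lamps. It
also shows that, when $\pi_\lambda$ is nonempty, the first phase of round
$\lambda$ dismisses exactly the posts of $\pi_\lambda$ and its extensions, as
we have just assumed of earlier limits. Finitely many posts remain, since
those of nodes to the left of $\pi_\lambda$ were all present at the end of a
single earlier round. When $\pi_\lambda$ is empty and the round takes place,
we have $d=1$, and (i) leaves only the posts of the finitely many nodes up to
$\tau_\lambda$.

Now consider the last phase of any round $\alpha$. Posts to the right of the
anchor can be dealt with by direct commands. The posts dismissed in (i) form a
final segment of all the posts. Those to the left of the anchor are therefore
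dismissed by repeating, a known finite number of times, the errand of
dismissing the nearest post. The nodes given posts in (ii) come
lexicographically after all nodes that still have posts, so the ordering is
preserved. Finally, after (i) and (ii), the post of the initial segment of
$\tau_\alpha$ of length $i$ is the last post marked with length $i$. If it is
to the left of the anchor, an errand can find it by this mark.\done

\begin{simthm}
For every $k$ and every program $p$ there is a $k$-blinking program which
halts on input $x$ exactly when $p$ halts on $x$ before stage $\theta^x_k$,
and which then gives the same output.
\end{simthm}

\pf We complete the program by saying how the anchor is found at a limit of
rounds. In every case each round will take finitely many blocks of $\omega$
steps, and in each block every cell will change finitely often. So cells can
blink only at limits of rounds. By (\ref{finite}), and because a post is
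dismissed only once, we need count only the lamps and the extra cells
introduced below. If no anchor can be found, the machine goes on searching
forever without changing any cell.

{\it The case $k=0$.} We use no posts. All the finite rounds are carried out,
and they cover the stages of $p$ below $\omega^2$.

{\it The case $k=1$.} Here $d=1$, so at most one lamp blinks, and the search
for the first lit lamp finds the post of $\pi_\lambda$. By the True Path
Lemma, all rounds below $\min R_1$ are carried out.

{\it The case $k\geq3$.} Here up to $d=k-1$ lamps are lit, and the head must
find the last of them. Give each post of a node of length one a second cell,
its {\it pilot}, which is flashed along with the lamp. If the first lit lamp
found after a limit has no lit pilot, its square is the anchor, as before. If
it has one, the head puts out the pilot and spends the rest of the block
moving right. Whenever it meets another lit lamp, it goes back, puts out the
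previous one, and returns. At the next limit only the lamp of $\pi_\lambda$ is
lit, no pilot is lit, and the anchor is found.

This procedure changes only cells that have just blinked. If it changes a cell
unboundedly often below some limit, then that cell was flashed unboundedly
often anyway. So at most $d$ lamps and one pilot blink at any limit. By the
True Path Lemma, all rounds below $\min R_{k-1}$ are carried out.

{\it The case $k=2$.} Proceed as for $k=1$, but keep in addition one square
marked as the {\it sentinel}. Whenever there is none, the last phase of the
round appoints a new one, and sets a cell of it, its {\it flag}, to $1$. If the
head, searching for a lit lamp, meets the sentinel with flag $1$, it lowers the
flag to $0$ and searches on. On finding a lit lamp it goes back and raises the
flag before starting the phase. Thus the sentinel's flag holds $0$ at a limit
only when the whole preceding block was a fruitless search. If the head meets
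the sentinel with flag $0$, it removes the sentinel's mark and uses that square
as the first anchor of the next round.

A flag can blink at a limit only if its square has been the sentinel from some
round on. So at most one lamp and one flag blink at any limit. A sentinel is
used up only at a limit $\mu$ with $\pi_\mu$ empty, and such a $\mu$ is
admissible by the True Path Lemma. Suppose now that $\lambda<\theta^x_2$ and
$\pi_\lambda$ is empty. Then $\lambda$ is admissible and is not a limit of
admissibles. So one sentinel has been in place from some round on, and it
provides the anchor. Hence all rounds below $\theta^x_2$ are carried out.

In each case, if $p$ halts before $\theta^x_k$, then our machine discovers this
and halts with the same output. Conversely, if our machine halts, it has seen
$p$ halt in some round $\alpha$. Then $p$ halts before stage
$\omega\cdot(\alpha+1)$, and our machine has run at least that long. By the
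Barrier Theorem applied to our machine, $p$ halts before $\theta^x_k$.\done

This completes the proof of the Main Theorem.

\section{The Power of a Few Blinking Cells}

We can now give the promised form of the theorem of Hamkins and Lewis.

\begin{twothm}
Every $\Pi^1_1$ set is decidable by a $2$-blinking program. The sets decidable
by $1$-blinking programs are exactly the $\Delta^1_1$ sets.
\end{twothm}

\pf Membership of $x$ in a $\Pi^1_1$ set reduces to the well-foundedness of
a linear order recursive in $x$. The well-founded part of such an order has
type at most $\omega_1^x$, and the algorithm of \cite[2.2]{HL} spends finitely
many blocks of $\omega$ steps on each of its elements. It therefore halts
before the second $x$-admissible ordinal, and so before $\theta_2^x$. Now
apply the Simulation Theorem.

The statement that a program halts on $x$ with a given answer before
$\omega_1^x$ is $\Sigma_1$ over $L_{\omega_1^x}[x]$, uniformly in $x$. It is
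thus $\Pi^1_1$, by the Spector--Gandy theorem. By the Barrier Theorem, a set
decided by a $1$-blinking program is therefore $\Delta^1_1$. Conversely, every
$\Delta^1_1$ set is decidable within a recursive ordinal bound
\cite[2.7]{HL}, and the Simulation Theorem applies with $k=1$.\done

\begin{exactthm}
Let $k\geq1$. A set $A$ of reals is semi-decidable by a $k$-blinking program if
and only if there is a $\Sigma_1$ formula $\varphi$ such that, for all $x$,
$$x\in A\iff L_{\theta^x_k}[x]\models\varphi(x).$$
It is decidable by such a program if and only if both it and its complement
have this form. A partial function is computable by a program whose halting
computations are all finitely blinking if and only if it is computable by a
$k$-blinking program for some $k$.
\end{exactthm}

\pf Halting with a given answer before the admissible ordinal $\theta^x_k$ is
a $\Sigma_1$ statement over $L_{\theta^x_k}[x]$. So the forward directions
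follow from the Barrier Theorem. For the converses, let the machine of
sections 4 and 5 halt as soon as $S_\alpha$ contains a witness to
$\varphi(x)$, or to one of the two given formulas. It carries out every round
below $\theta^x_k$ unless it halts first, and by the Barrier Theorem it cannot
halt in a later one. The last assertion follows from the Collapse and
Simulation Theorems, with $k=N+2$.\done

Write $\theta_k$ for $\theta^x_k$ when $x$ is recursive.

\begin{cor}
For $k\geq1$, the sets of natural numbers decidable by $k$-blinking programs
are exactly those in $L_{\theta_k}$. For every $k\geq0$, some set of natural
numbers is decidable with $k+1$ blinking cells but not with $k$.
\end{cor}

\pf A set decided by a $k$-blinking program is $\Delta_1$ over
$L_{\theta_k}$, and so belongs to it. Conversely, run our construction on
input $0$ for a program $p$ that never halts. Each $y\subseteq\omega$ in
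$L_{\theta_k}$ receives a name in some round below $\theta_k$. A program which
knows this name can simulate the run until the name appears and then read off
$y$, all before stage $\theta_k$. The Simulation Theorem makes it
$k$-blinking.

The set of programs $e$ which halt on input $e$ with output $0$ before stage
$\theta_k$ belongs to $L_{\theta_{k+1}}$. By the Barrier Theorem and
diagonalization, no $k$-blinking program decides it.\done

For $k=1,2,3$ these are familiar classes: the sets recursive in Kleene's
functional ${\sf E}$, in Tugu\'e's functional ${\sf E}_1$, and in Gandy's
superjump (see \cite{Hi} and \cite{Ha}).

The Collapse Theorem depended on there being a single head. Welch \cite{We20}
has shown that independent heads change the clockable ordinals, and we end by
asking about their effect here.

\begin{que}
What is the power of finitely blinking computations on machines with several
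independent heads?
\end{que}

\end{document}
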